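# A short construction of the CaTherine wheel of a half-zipper

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calegari and Gwynne proved that every half-zipper with short hair is the positive zipper of a unique CaTherine wheel. We give a short proof that uses only classical plane topology. The wheel is a uniform limit of contours of finite trees, and its disk property follows from one connectedness statement about the left side of an arc. We also give short proofs of the converse and of the application to Liouville quantum gravity.

## 1. Introduction

Orient $S^1$ and $S^2$. For distinct $a,b\in S^1$, the *interval* $J=[a,b]$ runs positively from $a$ to $b$. We write $J^c=[b,a]$.

A *CaTherine wheel*, or *wheel*, is a continuous surjection $g:S^1\to S^2$ such that, for every interval $J$, the set $g(J)$ is a closed disk and $g(\partial J)\subset\partial g(J)$.

Suppose $J=[a,b]$ and $g(a)\ne g(b)$. These two points cut $\partial g(J)$ into two open arcs, which we orient from $g(a)$ to $g(b)$. Let $Z_g^+(J)$ be the arc with the disk on its left, and $Z_g^-(J)$ the other. The *zipper* of $g$ is the pair of sets $Z^\pm_g=\bigcup_J Z_g^\pm(J)$; see [CL, §1]. (In [CL], $Z_g^\pm(J)$ is also defined when $g(a)=g(b)$. This adds no points to the union, since a point of $Z_g^\pm(J)$ stays in $Z_g^\pm(J')$ for all $J'$ near $J$ [CL, §1.2].)

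A *half-zipper* is a dense set $Z\subset S^2$ in which any two distinct points are joined by a unique arc and every point is interior to some arc. It has *short hair* if for every $\varepsilon>0$ there is a finite tree $T\subset Z$ such that all path components of $Z\setminus T$ have diameter less than $\varepsilon$. We use the spherical metric $d$.

**Theorem** (Calegari–Gwynne [CG, Theorem 1.3]). *Let $Z$ be a half-zipper with short hair. There is a CaTherine wheel $f$ with $Z_f^+=Z$. It is unique up to an orientation-preserving reparametrization of $S^1$.*

### Previous work

Calegari and Loukidou recover a wheel from both halves of its zipper [CL, Theorem 3.14]. The only proof of the one-sided theorem that I know is that of [CG]. It builds the parameter circle as the order completion of the set of ends of $Z$, using the theory of ideal gaps from [CL0, CL]. It then proves the disk property through six further lemmas, and obtains uniqueness from the structure theory of [CL, §1.5].

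Approximating a contour by the contours of finite subtrees is an old idea; see for example [A]. The possibility of working with the complements of finite subtrees is mentioned, but not pursued, in [CG, §2.2]. For trees coming from expanding Thurston maps, [AHLZ] realizes the end circle as an inverse limit of boundary circles of finite trees.

### What is new

The contribution is the proof. It uses no ends, landing rays, ideal gaps, order completions or laminations, and its parameter circle is $\mathbb R/\ell\mathbb Z$ from the start.

The main simplification is that a continuous surjection $f:S^1\to S^2$ is a wheel as soon as every set $S^2\setminus f(J)$ is nonempty and connected. This condition passes to increasing unions, so it need only be checked on a dense family of intervals. We use the intervals during which the contour runs along one side of a compact arc of $Z$. The same intervals identify the zipper and give uniqueness.

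The proof occupies Sections 2 and 3. Section 4 contains the two complements.

### Tools

We use the Jordan–Schoenflies theorem, the fact that a homeomorphism of $S^2$ makes any given finite tree polygonal [M, Chapters 9–10], and the following classical theorem [K, §61.II]. The proof in [CG] also uses these.

**(T)** If $K\subset S^2$ is a locally connected continuum with more than one point, and $K\setminus\{p\}$ is connected for all $p$, then each component of $S^2\setminus K$ is bounded by a Jordan curve.

We also use two basic properties of an arbitrary wheel $g$ from [CL, §1]. For completeness, both are proved from the definitions in the Appendix.

**(W1)** $g(J)\cap g(J^c)=\partial g(J)$ for every interval $J$.

**(W2)** $Z_g^+\cap Z_g^-=\emptyset$.

## 2. Three lemmas

Write $\langle x,y\rangle$ for the arc in $Z$ from $x$ to $y$, or the point $x$ if $x=y$. The image of a path contains an arc joining its ends, so every path in $Z$ from $x$ to $y$ contains $\langle x,y\rangle$. Hence
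$$\rho(x,y)=\operatorname{diam}\langle x,y\rangle$$
is a metric on $Z$ (Mazurkiewicz's relative distance).

For a finite tree $T\subset Z$ and $z\in Z$, let $r_T(z)$ be the unique point of $T$ such that $\langle z,r_T(z)\rangle$ meets $T$ only at that point. Short hair gives trees $T$ for which $\sup_z\rho(z,r_T(z))$ is arbitrarily small, and enlarging $T$ does not increase this quantity. So we can fix finite trees $T_1\subset T_2\subset\cdots\subset Z$, with $T_1$ not a point, such that $r_n=r_{T_n}$ satisfies
$$\rho(z,r_n(z))\le 2^{-n}\qquad(z\in Z).\tag{1}$$

We have $\bigcup_n T_n=Z$. Indeed, any $p\in Z$ is interior to an arc
$$\langle x,y\rangle\subset\langle x,r_n(x)\rangle\cup T_n\cup\langle r_n(y),y\rangle,$$
so $p\in T_n$ once $2^{-n}<\min\{d(p,x),d(p,y)\}$.

The first lemma replaces the "limit rays" argument of [CG].

**Lemma 1.** *If $z_k,p\in Z$ and $z_k\to p$ in $S^2$, then $\rho(z_k,p)\to0$.*

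*Proof.* Each $T_n$ is a finite union of arbitrarily small arcs, so $\rho$ is totally bounded by (1). Thus every subsequence has a further subsequence for which $\rho(z_k,z_{k+1})\le2^{-k}$. For this subsequence, concatenate $\langle z_k,z_{k+1}\rangle,\langle z_{k+1},z_{k+2}\rangle,\dots$ and append $p$. The result is a path in $Z$ from $z_k$ to $p$ of diameter at most $2^{1-k}$. It contains $\langle z_k,p\rangle$. ∎

Let $\alpha\subset Z$ be an oriented compact arc, and let $\alpha^\circ$ be $\alpha$ without its ends. Let $L(\alpha)$ be the set of $z\in Z\setminus\alpha$ for which $\langle z,r_\alpha(z)\rangle$ arrives at a point of $\alpha^\circ$ from the left. Put
$$U(\alpha)=S^2\setminus\overline{Z\setminus L(\alpha)}.$$

**Lemma 2.** *The open set $U(\alpha)$ is connected and contains a left half-neighbourhood of each point of $\alpha^\circ$. Moreover $L(\alpha)\neq\emptyset$.*

*Proof.* Write $L=L(\alpha)$ and $U=U(\alpha)$. Let $z\in L$, and let $z'\in Z$ be close to $z$. By Lemma 1, $\langle z,z'\rangle$ misses $\alpha$. So the arcs from $z$ and $z'$ to $\alpha$ share a final segment, and $z'\in L$. Thus $L$ is open in $Z$, which gives $U\cap Z=L$.

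Choose coordinates on $S^2=\mathbb C\cup\{\infty\}$ in which $\alpha$ is the segment from $-1$ to $1$, with the upper half-plane on its left. For each $p\in\alpha^\circ$, Lemma 1 gives an open upper half-disk $H_p$ centred at $p$ such that $\langle z,p\rangle$ lies in the open unit disk for all $z\in Z\cap H_p$. Such an arc first meets $\alpha$ from above, at a point of $\alpha^\circ$. Hence $Z\cap H_p\subset L$, and so $H_p\subset U$. Since $Z$ is dense, $L\ne\emptyset$.

The set $H=\bigcup_p H_p$ is connected, because $H_q$ meets $H_p$ for all $q$ near $p$. For $z\in L$, the half-open arc $\langle z,r_\alpha(z)\rangle\setminus\alpha$ lies in $L$ and meets $H$. So $H\cup L$ is a connected subset of $U$. It contains $U\cap Z$ and is therefore dense in $U$. Hence $U$ is connected. ∎

**Lemma 3.** *There are a continuous map $f:S^1\to S^2$ and, for each oriented arc $\alpha=\langle x,y\rangle$, an interval $J(\alpha)=[a,b]$ with*
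$$f(a)=x,\qquad f(b)=y,\qquad f(J(\alpha))=\overline{\alpha\cup L(\alpha)},\qquad f(J(\alpha)^c)=\overline{Z\setminus L(\alpha)}.\tag{2}$$
*The pairs $(a,b)$ that arise in this way are dense in $S^1\times S^1$.*

*Proof.* The *contour* of a finite tree in $S^2$ is the closed walk around the tree that keeps the tree on its right. It traverses each edge once in each direction and visits each leaf once. If $T\subset T'$, the contour of $T'$ is obtained from that of $T$ by inserting excursions into the components of $T'\setminus T$.

*The map.* Fix a point $o$ inside an edge of $T_1$, and a direction along that edge. Identify the edges of $T_1$ with real segments, then do the same for the new edges of $T_2$, and so on. The lengths are chosen below. Let $\ell_n$ be twice the total length of $T_n$. Let $c_n:[0,\infty)\to T_n$ be the unit-speed contour that leaves $o$ in the fixed direction at time $0$ and rests at $o$ after time $\ell_n$.

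The excursions inserted into $c_n$ take total time $\ell_{n+1}-\ell_n$. So for each $t$,
$$r_n(c_{n+1}(t))=c_n(t')\quad\text{for some $t'$ with }|t-t'|\le\ell_{n+1}-\ell_n.$$
Since $c_n$ is uniformly continuous, we can make the new edges so short that $\ell_{n+1}-\ell_n\le2^{-n}$ and $d(c_n(t),c_n(t'))\le2^{-n}$ for all such $t,t'$. Then (1) gives $d(c_{n+1}(t),c_n(t))\le2^{1-n}$.

Put $\ell=\lim\ell_n$, and regard each $c_n|_{[0,\ell]}$ as a loop on $S^1=\mathbb R/\ell\mathbb Z$. These loops converge uniformly to a map $f$.

*The intervals.* For large $n$ we have $\alpha\subset T_n$. Let $J_n(\alpha)$ run from the time at which $c_n$ leaves $x$ along $\alpha$ to the time at which it reaches $y$ along $\alpha$. In between, $c_n$ follows $\alpha$ and explores the branches on its left. Thus
$$c_n(J_n(\alpha))=\alpha\cup(T_n\cap L(\alpha)),\qquad c_n(J_n(\alpha)^c)=T_n\setminus L(\alpha).$$
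Passing from $n$ to $m>n$ moves the endpoints of $J_n(\alpha)$ by at most $\ell-\ell_n$. Both $J_n(\alpha)$ and $J_n(\alpha)^c$ are at least as long as $\alpha$. So $J_n(\alpha)$ converges to an interval $J(\alpha)$. Since $\bigcup_n T_n=Z$, taking limits gives (2).

*Density.* Let $I\subset S^1$ be an open interval. For large $n$, the loop $c_n$ runs along some arc $\beta$ inside an edge of $T_n$, during a time interval whose closed $(\ell-\ell_n)$-neighbourhood lies in $I$. Then $J_m(\beta)\subset I$ for all $m\ge n$. By Lemma 2, $L(\beta)\ne\emptyset$. So for all large $m$ the tree $T_m$ has a leaf in $L(\beta)$, and $c_m$ visits this leaf during $I$.

Now let $I,I'$ be disjoint open intervals. For all large $m$, the loop $c_m$ visits leaves $x,y$ of $T_m$ at times $s\in I$ and $t\in I'$. Then $J_m(\langle x,y\rangle)=[s,t]$, so the endpoints of $J(\langle x,y\rangle)$ are within $\ell-\ell_m$ of $s$ and $t$. This proves density. ∎

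## 3. Proof of the theorem

### The map $f$ is a wheel

The image of $f$ is closed and contains $Z$, so $f$ is surjective. For an interval $J$, consider the open set
$$V(J)=S^2\setminus f(J^c)=\{z: f^{-1}(z)\subset\operatorname{int}J\}.$$
By (2), $V(J(\alpha))=U(\alpha)$. By Lemma 3 there are intervals $J(\alpha_1)\subset J(\alpha_2)\subset\cdots$ whose interiors exhaust $\operatorname{int}J$. The fibres of $f$ are compact, so $V(J)$ is the increasing union of the sets $U(\alpha_k)$. By Lemma 2, *every $V(J)$ is nonempty and connected*.

For each interval $I\subset J$ we have $\emptyset\ne V(I)\subset V(J)\cap f(I)$. Taking $I$ small shows that
$$f(J)=\overline{V(J)}.$$
A point cannot disconnect a connected open subset of $S^2$, so no point disconnects $f(J)$. As a continuous image of an interval, $f(J)$ is a locally connected continuum. Its complement $V(J^c)$ is nonempty and connected. By (T) this complement is a Jordan domain, so $f(J)$ is a closed disk. Finally,
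$$f(\partial J)\subset f(J)\cap f(J^c)=f(J)\cap\overline{V(J^c)}=\partial f(J).$$

### Its positive zipper is $Z$

Let $J(\alpha)=[a,b]$. By (2) and (W1), $\alpha$ is an arc of $\partial f(J(\alpha))$ from $f(a)$ to $f(b)$. The disk $f(J(\alpha))$ contains $U(\alpha)$, so it lies on the left of $\alpha$. Hence
$$Z_f^+(J(\alpha))=\alpha^\circ.$$
Every point of $Z$ lies in some $\alpha^\circ$, so $Z\subset Z_f^+$.

Conversely, let $p\in Z_f^+(J)$. Then $p\notin f(\partial J)$, and by (W1) $p$ has preimages in the interiors of both $J$ and $J^c$. These conditions persist when $J$ is replaced by a nearby interval $J(\alpha)$. Thus $p\in Z_f^+(J(\alpha))\cup Z_f^-(J(\alpha))$. By (W2), $p\in\alpha^\circ\subset Z$.

### Uniqueness

Let $g$ be any wheel with $Z_g^+=Z$. Let $G$ be the set of points with exactly one preimage under each of $f$ and $g$. By (W1), $S^2\setminus G$ is covered by the Jordan curves $\partial f(J)$ and $\partial g(J)$, where the endpoints of $J$ range over a countable dense set. So $G$ is dense, by Baire's theorem.

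Images of intervals have interior, so $f^{-1}(G)$ and $g^{-1}(G)$ are dense in $S^1$. Let $h=f^{-1}\circ g$, a bijection from $g^{-1}(G)$ to $f^{-1}(G)$. We claim that
$$f([h(s),h(t)])\subset g([s,t])\qquad\text{for distinct }s,t\in g^{-1}(G).\tag{3}$$

Put $\Delta=g([s,t])$ and $\eta=Z_g^+([s,t])\subset Z$. Let $\alpha\subset\eta$ be a compact subarc with the same orientation. Take $z\in L(\alpha)$, and let $p=r_\alpha(z)$. The arc $\langle p,z\rangle$ leaves $\alpha$ to the left, so it starts into the interior of $\Delta$.

This arc cannot meet $\partial\Delta$ at a second point $q$. Indeed, (W2) would force $q\in\overline\eta$, and the part of $\overline\eta$ between $p$ and $q$ would be a second arc in $Z$ joining them. Hence $L(\alpha)\subset\Delta$, and (2) gives $f(J(\alpha))\subset\Delta$.

Now let $\alpha$ exhaust $\eta$. The $f$-images of the endpoints of $J(\alpha)$ tend to $g(s)$ and $g(t)$. These points have unique $f$-preimages, so by compactness the endpoints tend to $h(s)$ and $h(t)$. This proves (3).

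If $u\in g^{-1}(G)$ and $h(u)\in[h(s),h(t)]$, then (3) gives $g(u)\in g([s,t])$, and hence $u\in[s,t]$. So $h$ is a bijection between dense subsets of $S^1$ that preserves cyclic order. It extends to an orientation-preserving homeomorphism, and $g=f\circ h$ by continuity. ∎

## 4. Two complements

A half-zipper has short hair if and only if $\rho$ is totally bounded. We saw one direction in Lemma 1. For the other, let $T$ be the finite tree spanned by a finite $\varepsilon$-net for $\rho$. Then $\rho(z,r_T(z))\le\varepsilon$ for all $z$. The map $r_T$ is constant on each path component of $Z\setminus T$, so these components have diameter at most $2\varepsilon$.

### The converse

For a wheel $g$, the sets $Z_g^\pm$ are half-zippers [CL, §1]. We show that they have short hair, which is [CG, Proposition 1.4].

Cut $S^1$ into finitely many intervals $J$, each with small image and with endpoints having distinct images. By (W2), an arc in $Z_g^+$ from a point of $g(J)$ to $Z_g^+(J)$ first meets $\partial g(J)$ in the closure of $Z_g^+(J)$. So $Z_g^+\cap g(J)$ is path connected, and its $\rho$-diameter is at most $\operatorname{diam}g(J)$. Thus $\rho$ is totally bounded. The same argument applies to $Z_g^-$.

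### The Liouville quantum gravity geodesic tree

Let $D$ be the $\gamma$-LQG metric of a whole-plane Gaussian free field, with $\gamma\in(0,2)$. A *ray* is an isometric map $\sigma:[0,\infty)\to(\mathbb C,D)$. Let $Z_\infty$ be the union of the sets $\sigma((0,\infty))$ over all rays.

**Corollary** ([CG]). *Almost surely there is a CaTherine wheel in $\mathbb C\cup\{\infty\}$ with positive zipper $Z_\infty$, unique up to orientation-preserving reparametrization.*

We use the following probabilistic inputs, all of which are also used in [CG]. Here $B_R$ is the open Euclidean disk of radius $R$ about $0$. Almost surely:

- **(L1)** $D$ is a geodesic metric inducing the Euclidean topology, and closed $D$-balls are compact [GPS, §2].
- **(L2)** For every $R>0$ there are $R'>R$ and $x\in B_{R'}\setminus B_R$ such that every geodesic from $B_R$ to $\mathbb C\setminus B_{R'}$ passes through $x$ [GPS, proof of Proposition 4.4].
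- **(L3)** Let $z\in\mathbb Q^2$, let $0<t<s$ be rational, and let $W$ be a component of $\{D(z,\cdot)>s\}$. There is a finite set $X\subset\{D(z,\cdot)=t\}$ that meets every geodesic from $z$ to $W$, and each point of $X$ is joined to $z$ by a unique geodesic [GPS, Propositions 3.6 and 3.7, applied at rational centres and targets].

The rest of the argument is deterministic. By (L1) and Arzelà–Ascoli, a ray starts from every point. Likewise, every sequence of rays with bounded starting points has a subsequence converging locally uniformly to a ray.

**Lemma 4.** *Let $\sigma$ be a ray, $u>0$, and $p=\sigma(u)$.*

1. *There is only one ray from $p$.*
2. *If rays $\sigma_k$ converge locally uniformly to $\sigma$, then $\sigma_k$ passes through $p$ for all large $k$.*

*Proof.* Take $R$ so large that $B_R$ contains $\sigma([0,u])$ and all the points $\sigma_k(0)$. Take $R'$ and $x$ from (L2), and choose $z\in\mathbb Q^2\setminus B_{R'}$. For a ray $\tau$ starting in $B_R$, let $\hat\tau$ follow a fixed geodesic from $z$ to $x$ and then follow $\tau$ backwards. By (L2), $\hat\tau$ is a geodesic from $z$ to $\tau(0)$.

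Choose rationals $t,s$ with $D(z,p)<t<s<D(z,\sigma(0))$. Apply (L3) to the component $W$ containing $\sigma(0)$. The geodesic from $z$ to $\hat\sigma(t)\in X$ is unique, and hence so is the geodesic from $z$ to $p$. Therefore every ray from $p$ follows $\sigma$ as far as $x$. Since $R$ can be arbitrarily large, this proves (1).

For large $k$ we have $\sigma_k(0)\in W$, so $\hat\sigma_k(t)$ lies in the finite set $X$. These points converge to $\hat\sigma(t)$, so they eventually equal it. By uniqueness, $\hat\sigma_k=\hat\sigma$ on $[0,t]$. This proves (2). ∎

*Proof of the Corollary.* Write $Z=Z_\infty$. This set is dense, and each of its points is interior to an arc in $Z$. For $q\in Z$, let $\sigma_q$ be the unique ray from $q$. By (L2) and Lemma 4, any two such rays $\sigma_q,\sigma_{q'}$ meet, and they coincide after their first common point $m$. Their parts up to $m$ form an arc $\beta\subset Z$ from $q$ to $q'$.

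*Uniqueness of arcs.* Following an idea of [CG, §3.2], put $A_p=\{q\in Z:p\in\sigma_q\}$ for $p\in Z$. The map $q\mapsto\sigma_q$ is continuous on $Z$, by Lemma 4(1) and compactness. So $A_p$ is closed in $Z$. By Lemma 4(2), $A_p\setminus\{p\}$ is open in $Z$. Hence a path in $Z$ from $A_p$ to $Z\setminus A_p$ passes through $p$.

For $p\in\beta\setminus\{m\}$, exactly one of $q,q'$ lies in $A_p$. So every path in $Z$ from $q$ to $q'$ contains $\beta$. Thus $Z$ is a half-zipper.

*Short hair.* We show that every sequence $(q_k)$ in $Z$ has a $\rho$-Cauchy subsequence. After passing to a subsequence, either $\sigma_{q_k}$ converges to a ray $\sigma$, or $q_k\to\infty$.

In the first case, fix $u>0$. By Lemma 4, for large $k$ the arc $\langle q_k,\sigma(u)\rangle$ is a geodesic of length less than $2u$. So for large $j,k$ the arc $\langle q_j,q_k\rangle$ lies within $D$-distance $3u$ of $\sigma(0)$.

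In the second case, fix $R$ and take $R',x$ from (L2). A ray starting outside $B_{R'}$ cannot enter $B_R$, because it would pass through $x$ twice. So $\langle q_j,q_k\rangle$ avoids $B_R$ for large $j,k$.

In both cases $\rho(q_j,q_k)\to0$. Hence $Z$ has short hair, and the Theorem applies. ∎

## Appendix: proofs of (W1) and (W2)

**(W1).** We argue as in [CL]. If $t\in J^c$, then $J$ lies in an interval with endpoint $t$, so $g(t)\notin\operatorname{int}g(J)$. On the other hand, $g(J^c)$ is closed and contains $S^2\setminus g(J)$. Thus $g(J^c)=S^2\setminus\operatorname{int}g(J)$. ∎

**(W2).** Fix $p\in S^2$. Call a pair $\{a,b\}$ *admissible* if $g(a),g(b),p$ are distinct and $a,b$ lie in different components of $S^1\setminus g^{-1}(p)$. By (W1), this means exactly that $p$ lies in $Z_g^\pm([a,b])=Z_g^\pm([b,a])$ for one choice of sign. We must show that all admissible pairs have the same sign.

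First consider admissible pairs $\{a,b\}$ and $\{a,c\}$, labelled so that $[a,b]\subsetneq[a,c]$. Let $\kappa$ be a crosscut of the disk $g([a,b])$ from $g(a)$ to $p$. It is also a crosscut of $g([a,c])$. The two signs record on which side of $\kappa$ the points $g(b)$ and $g(c)$ lie. By (W1), the connected set $\operatorname{int}g([b,c])\cup\{g(b),g(c)\}$ lies in $g([a,c])\setminus\kappa$. So the signs agree.

Now take any two admissible pairs $\{a,b\}$ and $\{a',b'\}$, labelled so that $a'$ is not in the component containing $b$. Choose $c$ in that component with $g(c)\notin\{g(a),g(a')\}$. The pairs $\{a,b\},\{a,c\},\{a',c\},\{a',b'\}$ are admissible, and consecutive ones share a point. So they all have the same sign. ∎
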